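\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
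\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weyl asymptotics with sign-changing coefficients]{Weyl asymptotics and the plasmonic term for Helmholtz equations with sign-changing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P20; 35B32; 47A75}
\keywords{Weyl law; sign-changing coefficients; surface plasmons; $\mathtt T$-coercivity}

\begin{abstract}
We determine the eigenvalue asymptotics of $-\diver(\sigma\nabla u)=\lambda cu$ on bounded domains when $\sigma$ changes sign and the problem is weakly $\mathtt T$-coercive. In dimension $N\ge3$, for bounded measurable coefficients of arbitrary signs, either every complex number is an eigenvalue or Weyl's law holds. The same is true for $N=2$ if $c$ or $c\sigma$ keeps its sign. For two homogeneous materials with a Lipschitz interface and $c>0$, we compute the second term in the asymptotics of the Riesz means of every positive order. It contains an explicit contribution of surface plasmons, which blows up at the contrast $-1$. At this contrast, a smooth inclusion with positive curvatures in dimension $N\geq3$ produces a counting function of order $\Lambda^{N-1}$ instead of $\Lambda^{N/2}$. We also give a criterion for infinitely many bifurcation points of nonlinear Helmholtz equations in which all coefficients change sign.
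\end{abstract}

\maketitle

\section{Introduction}

This paper is about the eigenvalue problem
\begin{equation}\label{eq:lin}
 -\diver(\sigma(x)\nabla u)=\lambda\,c(x)\,u\quad\text{in }\Omega,\qquad u\in H_0^1(\Omega),
\end{equation}
where $\Omega\subset\R^N$ is bounded and open and $\sigma$ takes both signs. It is the linearization at $u=0$ of the nonlinear Helmholtz equation
\begin{equation}\label{eq:NL}
 -\diver(\sigma(x)\nabla u)-\lambda\,c(x)\,u=\kappa(x)\,u^3\quad\text{in }\Omega,\qquad u\in H_0^1(\Omega).
\end{equation}
Mandel, Moitier and Verf\"urth \cite{MMV} studied both problems for uniformly positive $c$, under the weak $\mathtt T$-coercivity condition of \cite{BCC}. They showed that every eigenvalue is a bifurcation point and that there are $O(\Lambda^{N/2})$ eigenvalues in $[-\Lambda,\Lambda]$. Their first open problem asks for Weyl's law, and names the plasmonic eigenvalues, whose eigenfunctions live near the interface, as the expected obstacle. Their second asks which sign-changing weights $c$ admit a spectral theory. For such weights \eqref{eq:lin} is not self-adjoint, and its spectrum can be all of $\C$ \cite{CCC}.

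\medskip

Our contributions are as follows.
\begin{enumerate}[(i)]
\item For $N\ge3$, a spectrum equal to $\C$ is the only obstruction to Weyl's law in the weakly $\mathtt T$-coercive setting. No regularity of $\sigma$, $c$, $\Omega$ or the interface is needed, and $c$ may have any sign pattern. For $N=2$ this holds when $c$ or $c\sigma$ has one sign, and for $N=1$ when $c$ has one sign. For sign-changing $c$ we also obtain bifurcation points of \eqref{eq:NL}.
\item For piecewise constant coefficients on Lipschitz domains and $c>0$, we find the second term of the asymptotics in the sense of Riesz means. The plasmons enter at this order, with an explicit density, and at only one end of the spectrum.
\item At the contrast $-1$, where weak $\mathtt T$-coercivity fails, the plasmons on a smooth interface with positive curvatures take over the leading term when $N\ge3$.
\end{enumerate}

\medskip

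We comment on earlier work. For $\sigma>0$, the law in (i) is due to Birman and Solomyak \cite{BS}. For sign-changing $\sigma$, the closest result we know is that of Colin de Verdi\`ere \cite{CdV}. He proves the leading term for a positive weight, piecewise smooth coefficients and a smooth interface away from the boundary. For the related problem of interior transmission eigenvalues, a Weyl law was proved in \cite{NN} under continuity and complementing conditions. Our proof of (i) combines the approximation technique of \cite{BS} with Matsaev's theorem on Volterra operators. The signed count of real eigenvalues behind our bifurcation result has a precedent in the work of Lakshtanov and Vainberg on transmission eigenvalues \cite{LV}.

As to (ii), plasmonic quasi-modes on smooth interfaces were constructed by Carvalho and Moitier \cite{CM} and in \cite{CdV}, where they are also counted. We know of no two-term formula for the full spectrum with a general interface, even a smooth one. For the Dirichlet and Neumann Laplacians on Lipschitz domains, two-term asymptotics are due to Brown \cite{Brown} for the heat trace and to Frank and Larson \cite{FL} for Riesz means of every positive order. Like them, we combine interior estimates with a reduction to half-spaces. Here, however, the operator is unbounded in both directions, so it has no heat semigroup, no well-posed wave equation and no Dirichlet--Neumann bracketing. We use instead the mean value method of Levitan and Il'in \cite{Lev,Ilin} in the interior, and the Lieb--Thirring inequality near the interface.

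As to (iii), self-adjointness and discreteness of the spectrum were shown for $c=1$ by Cacciapuoti, Pankrashkin and Posilicano \cite{CPP}. The behaviour of the interface spectrum in such a situation is asked about at the end of \cite{CdV}.

\subsection{Physical motivation}

For time-harmonic waves in a cylindrical guide, $1/\sigma$ and $c$ are the permeability and the permittivity, in an order that depends on the polarization. Both are positive in a dielectric. A metal at optical frequencies leads to $\sigma<0<c$, while $\sigma$ and $c$ are both negative in a negative-index material. So a dielectric combined with the first has $c>0$, and combined with the second it has $c\sigma>0$.

\subsection{Notation}

We equip $H=H_0^1(\Omega)$ with $\langle u,v\rangle=\int\nabla u\cdot\nabla\bar v$. The embedding is $\iota:H\to L^2(\Omega)$, and $\|\cdot\|$ applied to a function is its $L^2$-norm. For real $b\in L^\infty(\Omega)$ we define self-adjoint operators on $H$ by
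\[
 \langle T_bu,v\rangle=\int_\Omega b\,\nabla u\cdot\nabla\bar v,\qquad C_b=\iota^*b\,\iota,
\]
and put $A=T_\sigma$, $C=C_c$. Then \eqref{eq:lin} reads $Au=\lambda Cu$. Further,
\[
 I_n(f)=(2\pi)^{-n}\int_{\R^n}f(|\xi|^2)\,d\xi,\qquad
 L_{\gamma,n}=(2\pi)^{-n}\int_{|\xi|<1}(1-|\xi|^2)^\gamma\,d\xi .
\]
The symbol $|\cdot|$ denotes both volume and surface measure.

\subsection{Outline}

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:lin} contains the operator theory that is used for (i) in Section~\ref{sec:lead}. Sections~\ref{sec:two} and~\ref{sec:crit} prove (ii) and (iii). Section~\ref{sec:open} lists what remains open.

\section{Main results}\label{sec:main}

\begin{assumption}\label{A}
$\Omega\subset\R^N$ is bounded and open, $\sigma$ and $c$ are real-valued, and $\sigma,\sigma^{-1},c\in L^\infty(\Omega)$.
\end{assumption}

\begin{assumption}\label{B}
$A:H\to H$ is a Fredholm operator.
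\end{assumption}

Since $A$ is self-adjoint, Assumption~\ref{B} is equivalent to the weak $\mathtt T$-coercivity assumed in \cite{MMV}. See \cite{BCC} for geometric conditions that imply it.

We call \eqref{eq:lin} \emph{degenerate} if every $\lambda\in\C$ is an eigenvalue. This does not happen if $A$ is invertible or if $c>0$ almost everywhere. In the non-degenerate case the eigenvalues form a discrete set, by the analytic Fredholm theorem. We then fix a real $\lambda_0$ such that $A_0=A-\lambda_0C$ is invertible. The eigenvalues are $\lambda_j=\lambda_0+1/\zeta_j$, $j\geq1$, where the $\zeta_j$ are the non-zero eigenvalues of $A_0^{-1}C$, repeated according to algebraic multiplicity. Let
\[
 \cN_\pm(\Lambda)=\#\{j:\ |\lambda_j|\le\Lambda,\ \pm\re\lambda_j>0\}.
\]

\begin{thm}\label{thm:lead}
Assume \ref{A} and \ref{B}, and let \eqref{eq:lin} be non-degenerate. Suppose that
\begin{enumerate}[(a)]
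\item $N\ge3$, or
\item $N=2$ and $c\sigma$ does not change sign, or
\item $N\geq1$ and $c$ does not change sign.
\end{enumerate}
Then
\[
 \lim_{\Lambda\to\infty}\frac{\cN_\pm(\Lambda)}{\Lambda^{N/2}}=W_\pm:=L_{0,N}\int_\Omega\Big(\frac c\sigma\Big)_\pm^{N/2}dx .
\]
For each $\eps>0$, only $o(\Lambda^{N/2})$ eigenvalues satisfy $|\lambda_j|\le\Lambda$ and $|\im\lambda_j|\ge\eps|\lambda_j|$.
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item In the setting of \cite{MMV}, the $j$-th positive and the $j$-th negative eigenvalue are therefore asymptotic to $\pm(j/W_\pm)^{2/N}$.
\item Case (b) fails for $N=1$. For $\Omega=(-1,1+\ell)$ and $\sigma=c=\sign x$, the eigenvalues are $(j\pi/\ell)^2$. Their density corresponds to the length $\ell$ instead of $2+\ell$.
\item Degeneracy occurs in every dimension. Take $\sigma=-1$ for $|x|<1$, $\sigma=2$ for $|x|>1$, and $c=|x|^{2-2N}/\sigma$. Let $s(x)=\int_1^{|x|}\rho^{1-N}|\sigma|^{-1}d\rho$ and $\Omega=\{|s|<s_0\}$ with $s_0$ small. Assumption~\ref{B} holds because the interface is smooth and the contrast is not $-1$. Yet $\lambda^{-1/2}\sin(\sqrt\lambda\,(s_0-|s|))$ is an eigenfunction for every $\lambda$.
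\end{enumerate}
\end{rem}

For sign-changing $c$ the eigenvalues need not be real, and only real ones matter for \eqref{eq:NL}. Let $\mathcal B(\Lambda)$ be the sum of $\dim\ker(A-\lambda C)$ over those $\lambda\in(0,\Lambda]$ at which non-trivial real solutions of \eqref{eq:NL} bifurcate from $u=0$.

\begin{thm}\label{thm:bif}
Assume \ref{A} and \ref{B}, let \eqref{eq:lin} be non-degenerate, and let $N\in\{2,3\}$. For every real $\kappa\in L^\infty(\Omega)$,
\[
 \liminf_{\Lambda\to\infty}\frac{\mathcal B(\Lambda)}{\Lambda^{N/2}}\ \ge\ L_{0,N}\,\Big|\int_\Omega\sign(\sigma)\Big(\frac c\sigma\Big)_+^{N/2}dx\Big| .
\]
In particular, there are infinitely many bifurcation points if the integral is not zero.
\end{thm}

Theorem~\ref{thm:lead} shows that plasmons do not affect the leading term. To detect them we consider two homogeneous materials.

\begin{assumption}\label{C}
$N\ge2$. The sets $\Omega,\Omega_+,\Omega_-$ are bounded, open and Lipschitz, with $\Omega_+\cap\Omega_-=\emptyset$ and $\overline{\Omega_+\cup\Omega_-}=\overline\Omega$. On $\Omega_\pm$ we have $\sigma=\sigma_\pm$ and $c=c_\pm$, with constants $\sigma_+>0>\sigma_-$, $\sigma_++\sigma_-\ne0$ and $c_\pm>0$.
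\end{assumption}

The interface $\Gamma=\Omega\cap\partial\Omega_+$ may have corners and may reach $\partial\Omega$. Put
\[
 k_\pm=\sqrt{c_\pm/|\sigma_\pm|},\qquad \mu=|\sigma_-|/\sigma_+,\qquad \nu=k_-^2/k_+^2 .
\]
We define a \emph{plasmon density} $P$ and a \emph{mean phase shift} $\Theta$ by
\[
 P=\begin{cases}\Big(\dfrac{1+\mu^2\nu}{1-\mu^2}\Big)^{\frac{N-1}2},&\mu<1,\\[2mm] 0,&\mu>1,\end{cases}
 \qquad
 \Theta=\frac1{\pi|B|}\int_B\arctan\frac{\sqrt{1-|\xi|^2}}{\mu\sqrt{|\xi|^2+\nu}}\,d\xi,
\]
where $B$ is the unit ball of $\R^{N-1}$.

\begin{thm}\label{thm:two}
Assume \ref{B} and \ref{C}. For every $\gamma>0$, as $\Lambda\to\infty$,
\begin{align*}
 \sum_{\lambda_j>0}(\Lambda-\lambda_j)_+^\gamma
 &=L_{\gamma,N}\,k_+^N|\Omega_+|\,\Lambda^{\gamma+\frac N2}\\
 &\quad+L_{\gamma,N-1}\,k_+^{N-1}\Big((P-\Theta)|\Gamma|-\frac14|\partial\Omega_+|\Big)\Lambda^{\gamma+\frac{N-1}2}
 +o\big(\Lambda^{\gamma+\frac{N-1}2}\big).
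\end{align*}
Moreover, $\cN_+(\Lambda)=L_{0,N}k_+^N|\Omega_+|\Lambda^{N/2}+O(\Lambda^{(N-1)/2}\log\Lambda)$. The formulas for the negative eigenvalues follow on replacing $\sigma$ by $-\sigma$.
\end{thm}

\begin{rem}
The term $-\frac14|\partial\Omega_+|$ is that of the Dirichlet problem in $\Omega_+$. The term $\Theta$ comes from the total reflection of bulk waves at $\Gamma$, and $P$ counts the waves bound to $\Gamma$. These belong to the end of the spectrum whose material has the larger $|\sigma|$. In the two-dimensional experiment of \cite{MMV} one has $\sigma_+=1$, $\sigma_-=-2$, and the interface modes were indeed found at negative eigenvalues.
\end{rem}

The density $P$ tends to infinity as $\mu\nearrow1$. Our last result concerns the limiting case.

\begin{thm}\label{thm:crit}
Let $N\ge3$, let $\Omega$ and $\Omega_-\Subset\Omega$ be smooth bounded domains, and let $\Omega_+=\Omega\setminus\overline{\Omega_-}$. Suppose that the second fundamental form $\II$ of $\Gamma=\partial\Omega_-$ is positive definite, and that $\sigma=\pm1$, $c=c_\pm>0$ on $\Omega_\pm$. Then the eigenvalues of \eqref{eq:lin} are real, discrete and of finite multiplicity, $\cN_-(\Lambda)=O(\Lambda^{N/2})$, and
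\[
 \lim_{\Lambda\to\infty}\frac{\cN_+(\Lambda)}{\Lambda^{N-1}}
 =\frac1{N-1}\Big(\frac{c_++c_-}{4\pi}\Big)^{N-1}\int_\Gamma\int_{S_x\Gamma}\frac{d\omega\,dS(x)}{(\tr\II_x-\II_x(\omega,\omega))^{N-1}},
\]
where $S_x\Gamma$ is the unit sphere of the tangent space.
\end{thm}

\section{Linear theory}\label{sec:lin}

\subsection{Compact operators}

Let $\Sigma_p$ and $\Sigma_p^0$ be the ideals of compact operators with singular values $s_n=O(n^{-1/p})$ and $s_n=o(n^{-1/p})$. The product of an element of $\Sigma_p$ with a compact operator lies in $\Sigma_p^0$. Its product with an element of $\Sigma_p^0$ lies in $\Sigma_{p/2}^0$.

We say that a compact operator with non-zero eigenvalues $\zeta_j$ \emph{has the law} $(p,w_+,w_-)$ if, as $\Lambda\to\infty$,
\[
 \#\{j:\pm\re\zeta_j>1/\Lambda\}=(w_\pm+o(1))\Lambda^p,\qquad \#\{j:|\im\zeta_j|>1/\Lambda\}=o(\Lambda^p).
\]
Then all but $o(\Lambda^p)$ of the numbers $1/\zeta_j$ of modulus at most $\Lambda$ lie in any given pair of sectors around the real half-axes. The two sectors contain $(w_\pm+o(1))\Lambda^p$ of them.

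We use four classical facts.
\begin{enumerate}[(K1)]
\item (Birman--Solomyak \cite{BS}.) For real $b\in L^\infty(\Omega)$, the operator $C_b$ has the law $(N/2,w_+,w_-)$ with $w_\pm=L_{0,N}\int b_\pm^{N/2}$. In particular $\iota\in\Sigma_N$.
\item (Ky Fan, see \cite{BS,GK1}.) Two self-adjoint operators that differ by an element of $\Sigma_p^0$ have the same law with exponent $p$, if one of them has such a law.
\item (Schur, West \cite{West}.) For a compact operator $K$ there is an orthonormal system $(e_j)$ with $\langle Ke_j,e_j\rangle=\zeta_j$ such that $K-\sum_j\zeta_j\langle\cdot,e_j\rangle e_j$ is quasi-nilpotent.
\item (Matsaev, see \cite[Chapter~III]{GK2}.) If $1<p<\infty$, $V$ is compact and quasi-nilpotent, and $\im V\in\Sigma_p^0$, then $V\in\Sigma_p^0$.
\end{enumerate}
The form (K4) follows from the usual Schatten class version by interpolation, because $V$ is a triangular truncation of $2i\im V$, and this truncation is bounded on every Schatten class with exponent in $(1,\infty)$.

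\begin{prop}\label{prop:pert}
Let $p>1$, let $K_0$ be self-adjoint with the law $(p,w_+,w_-)$, and let $K-K_0\in\Sigma_p^0$. Then $K$ has the same law.
\end{prop}

\begin{proof}
Write $K=D+V$ with $D=\sum\zeta_j\langle\cdot,e_j\rangle e_j$ as in (K3). The numbers $\im\zeta_j$ are diagonal entries of $\im K\in\Sigma_p^0$. Hence
\[
 n\,s_n(\im D)\le\sum_{j\le n}s_j(\im D)\le\sum_{j\le n}s_j(\im K)=o(n^{1-1/p}).
\]
Thus $\im D$ and $\im V$ belong to $\Sigma_p^0$. By (K4) so does $V$, and therefore $\re D-K_0\in\Sigma_p^0$. Now apply (K2) to $\re D$.
\end{proof}

\subsection{A commutation property}

The next lemma says that, as far as the leading term is concerned, $T_b$ acts as multiplication by $b$.

\begin{lem}\label{lem:comm}
For real $b\in L^\infty(\Omega)$ we have $\iota T_b-b\,\iota\in\Sigma_N^0$. Equivalently, $T_b\iota^*-\iota^*b\in\Sigma_N^0$.
\end{lem}

\begin{proof}
Put $\delta(X)=\limsup_n n^{1/N}s_n(X)$. Then $\delta(X+Y)\les\delta(X)+\delta(Y)$. Applying (K1) to $\beta^2$ gives $\delta(\beta\iota)\les\|\beta\|_{L^N}$ for real $\beta\in L^\infty(\Omega)$.

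If $b$ is smooth with bounded gradient, then $\langle T_bu-bu,v\rangle=-\int u\nabla b\cdot\nabla\bar v$. So $T_b-b$ is compact on $H$, and the claim follows.

In general, choose uniformly bounded $b_k\in C_c^\infty(\Omega)$ such that $\beta_k=b-b_k\to0$ almost everywhere. Let $Z=\nabla\iota^*$, which maps $f$ to the gradient of the solution of the Dirichlet problem $-\Delta U=f$. Since $T_\beta\iota^*=\nabla^*\beta Z$, the smooth case gives
\[
 \delta(\iota T_b-b\iota)\les\delta(\beta_kZ)+\delta(\beta_k\iota).
\]
It remains to show that $\delta(\beta_kZ)\to0$.

Let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, and put $\theta=1-\chi$. By interior $H^2$-regularity, $\chi Z$ is bounded from $L^2(\Omega)$ to $H_0^1(\Omega)^N$. Hence $\delta(\beta_k\chi Z)\le C_\chi\|\beta_k\|_{L^N}\to0$. By the smooth case,
\[
 (\theta Z)^*(\theta Z)=\iota T_{\theta^2}\iota^*\in\theta^2\iota\iota^*+\Sigma^0_{N/2},
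\]
so $\delta(\theta Z)^2\les\delta(\theta^2\iota)\delta(\iota)\les\|\theta\|_{L^N}$. Thus $\limsup_k\delta(\beta_kZ)\les\|\theta\|_{L^N}^{1/2}$, and $\|\theta\|_{L^N}$ can be made arbitrarily small.
\end{proof}

Under Assumptions~\ref{A} and~\ref{B}, in the non-degenerate case, the lemma and the compactness of $C$ give
\begin{equation}\label{eq:key}
 A_0\iota^*-\iota^*\sigma\in\Sigma_N^0,\qquad A_0^{-1}\iota^*-\iota^*\sigma^{-1}\in\Sigma_N^0 .
\end{equation}
The second relation is obtained from the first by multiplying with $A_0^{-1}$ on the left and $\sigma^{-1}$ on the right.

\section{Proof of Theorems \ref{thm:lead} and \ref{thm:bif}}\label{sec:lead}

\subsection{Proof of Theorem \ref{thm:lead}}

Let $b=c/\sigma$ and $K=A_0^{-1}\iota^*c\,\iota$. The shift by $\lambda_0$ does not affect the assertions.

\medskip
\noindent\textbf{Case (a).} By \eqref{eq:key}, $K-C_b\in\Sigma_{N/2}^0$. Since $N/2>1$, (K1) and Proposition~\ref{prop:pert} show that $K$ has the law $(N/2,W_+,W_-)$.

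\medskip
\noindent\textbf{Case (b).} We may assume $b\ge0$. Then $K=YX$ with $X=\sqrt b\,\iota$ and $Y=A_0^{-1}\iota^*\sigma\sqrt b$, and $Y-X^*\in\Sigma_2^0$ by \eqref{eq:key}. On $H\oplus L^2(\Omega)$ consider
\[
 M=\begin{pmatrix}0&Y\\X&0\end{pmatrix},\qquad M_0=\begin{pmatrix}0&X^*\\X&0\end{pmatrix}.
\]
As $X^*X=C_b$, the self-adjoint operator $M_0$ has the law $(2,W_+,W_+)$. By Proposition~\ref{prop:pert}, so does $M$. Now $M$ is similar to $-M$, and $M^2=YX\oplus XY$. Hence the non-zero eigenvalues of $M$, with multiplicities, are the numbers $\pm\sqrt{\zeta_j}$. Squaring gives the claim, since $W_-=0$.

\medskip
\noindent\textbf{Case (c).} We may assume $c\ge0$. The non-zero eigenvalues of $K$ are those of the self-adjoint operator $K'=\sqrt c\,\iota A_0^{-1}\iota^*\sqrt c$. Write $\equiv$ for equality modulo $\Sigma^0_{N/2}$. Lemma~\ref{lem:comm} gives $\beta\iota\iota^*\equiv\iota T_\beta\iota^*\equiv\iota\iota^*\beta$ for all real $\beta\in L^\infty(\Omega)$. With \eqref{eq:key} we obtain
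\[
 K'\equiv\sqrt{b_+}\,\iota\iota^*\sqrt{b_+}-\sqrt{b_-}\,\iota\iota^*\sqrt{b_-}.
\]
The two terms act in orthogonal subspaces and have the same non-zero eigenvalues as $C_{b_+}$ and $C_{b_-}$. We conclude by (K1) and (K2). \qed

\subsection{Proof of Theorem \ref{thm:bif}}

Real solutions of \eqref{eq:NL} are the critical points of a smooth functional whose Hessian at $0$ is $A-\lambda C$. By \cite{FPR} and \cite[Theorem~2.1]{PW}, an isolated real eigenvalue is a bifurcation point if the spectral flow of $A-\lambda C$ across it is not zero. That flow is bounded in modulus by the dimension of the kernel. So it suffices to compute the asymptotics of the total spectral flow of $t\mapsto A_0-tC$ over $[0,\Lambda]$.

Let $g_\pm(t)=|t|^{-1/2}\one_{\{\pm t>0\}}$. These functions extend holomorphically to a neighbourhood of the spectrum of $A_0$ and of the essential range of $\sigma$. We insert
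\[
 (A_0-z)^{-1}\iota^*-\iota^*(\sigma-z)^{-1}=-(A_0-z)^{-1}(A_0\iota^*-\iota^*\sigma)(\sigma-z)^{-1}
\]
into Cauchy's formula. Since $\Sigma_N^0$ is a Banach ideal for $N>1$, \eqref{eq:key} yields
\begin{equation}\label{eq:fc}
 g_\pm(A_0)\iota^*-\iota^*g_\pm(\sigma)\in\Sigma_N^0 .
\end{equation}
The operator $A_0-tC$ is congruent to $S-tX$, where $S=\sign A_0$ and $X=|A_0|^{-1/2}C|A_0|^{-1/2}$. Write $X=X_++X_-+Y$ with $X_\pm=g_\pm(A_0)Cg_\pm(A_0)$. By \eqref{eq:fc},
\[
 X_\pm-C_{c\,g_\pm(\sigma)^2}\in\Sigma_{N/2}^0,\qquad Y\in\Sigma_{N/2}^0 .
\]

For a compact self-adjoint $Q$ with $S-Q$ invertible, let $\ind Q$ be minus the spectral flow of $S-tQ$ over $0\le t\le1$. It is non-decreasing in $Q$, by homotopy invariance and because a non-increasing path has non-positive flow. If $Q=Q_+\oplus Q_-$ commutes with $S$, then $\ind Q$ is the number of eigenvalues of $Q_+$ above $1$ minus the number of eigenvalues of $Q_-$ below $-1$.

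Now $Y$ anticommutes with $S$, so $|Y|$ commutes with $S$. Also
\[
 X_++X_--|Y|\le X\le X_++X_-+|Y| .
\]
Apply (K1) and (K2) to the blocks of the two outer operators. For $\Lambda\to\infty$ outside a countable set, this gives
\[
 \frac{\ind(\Lambda X)}{\Lambda^{N/2}}\longrightarrow L_{0,N}\Big(\int_{\{\sigma>0\}}\Big(\frac c\sigma\Big)_+^{N/2}-\int_{\{\sigma<0\}}\Big(\frac c\sigma\Big)_+^{N/2}\Big).
\]
Since $\mathcal B$ is non-decreasing, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

After multiplying $\sigma$ and $c$ by positive constants we have $\sigma_+=c_+=1$, $\sigma_-=-\mu$ and $c_-=\mu\nu$. Let $\cL=-c^{-1}\diver(\sigma\nabla\,\cdot\,)$ on the domain $\{u\in H:\diver(\sigma\nabla u)\in L^2(\Omega)\}$. It is self-adjoint for $(u,v)_c=\int cu\bar v$ and has the compact resolvent $\iota A_0^{-1}\iota^*c$, as in \cite{MMV}. Let $(\phi_j)$ be a real orthonormal basis of eigenfunctions. They satisfy
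\[
 -\Delta\phi_j=\lambda_j\phi_j\ \text{ in }\Omega_+,\qquad -\Delta\phi_j=-\nu\lambda_j\phi_j\ \text{ in }\Omega_- .
\]
Put $d(x)=\dist(x,\partial\Omega_+\cup\partial\Omega_-)$. Since the boundaries are Lipschitz,
\begin{equation}\label{eq:mink}
 |\{d<t\}\cap B(x,h)|\les t\,h^{N-1},\qquad |\{d<h\}|\les h\qquad(0<t\le h\le1).
\end{equation}

We consider two kinds of test functions $f$:
\begin{itemize}
\item $f_\gamma(\lambda)=(1-\lambda)^\gamma\one_{(0,1]}(\lambda)$ with $0\le\gamma<1$;
\item real $f\in C_c^\infty((0,1))$, for which we set $\gamma=\frac12$.
\end{itemize}
For $0<h\le1$ define the local density and its error by
\[
 e_h(x)=h^Nc(x)\sum_jf(h^2\lambda_j)\phi_j(x)^2,\qquad \cE_h=e_h-I_N(f)\one_{\Omega_+}.
\]
Then
\begin{equation}\label{eq:trace}
 \int_\Omega\cE_h=h^N\sum_jf(h^2\lambda_j)-I_N(f)|\Omega_+| .
\end{equation}
We first bound $\cE_h$, and then compute the limit of $h^{-1}\int\cE_h$.

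\subsection{The estimate away from the boundaries}

For a compactly supported radial function $w$, let $\hat w(k)=\int w(y)e^{iky_1}dy$. This is an even entire function. If $-\Delta\phi=k^2\phi$, $k\in\C$, in a ball around $x$ that contains $\supp w(\cdot-x)$, the mean value formula states that
\begin{equation}\label{eq:mv}
 \int w(y-x)\phi(y)\,dy=\hat w(k)\,\phi(x).
\end{equation}

\begin{lem}\label{lem:int}
If $d(x)\ge h$, then $|\cE_h(x)|\les(h/d(x))^{1+\gamma}$.
\end{lem}

\begin{proof}
Write $d=d(x)$ and $k=d/h\ge1$. For $w=\one_{B(0,3d/4)}$ and $\tau\ge0$ we have $\hat w(i\tau)\gtrsim d^Ne^{\tau d/2}$. Bessel's inequality and \eqref{eq:mv} give
\begin{equation}\label{eq:neg}
 \sum_{\lambda_j\le0}e^{d\sqrt{|\lambda_j|}}\phi_j(x)^2\les d^{-N}\ \ (x\in\Omega_+),\qquad
 \sum_{\lambda_j\ge0}\phi_j(x)^2\les d^{-N}\ \ (x\in\Omega_-).
\end{equation}
For $x\in\Omega_-$ this yields $|\cE_h(x)|\les k^{-N}\le k^{-1-\gamma}$.

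Let $x\in\Omega_+$. Define measures on $(0,\infty)$ by
\[
 m=d^N\sum_{\lambda_j>0}\phi_j(x)^2\,\delta_{d\sqrt{\lambda_j}},\qquad m_0=NL_{0,N}\,s^{N-1}ds .
\]
Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$ that is positive on $[-1,1]$ and has Fourier transform supported in $[-\frac12,\frac12]$. Let $G$ be even, bounded and compactly supported.

By the Paley--Wiener theorem, $G*\rho=\hat w$ for a smooth radial $w$ supported in $\{|y|\le\frac12\}$. The function $w((\cdot-x)/d)$ lies in the domain of every power of $\cL$. By interior regularity, its eigenfunction expansion converges unconditionally at $x$. Evaluating it with \eqref{eq:mv}, we find
\[
 \int G*\rho\,dm_0=w(0)=\int G*\rho\,dm+d^N\sum_{\lambda_j\le0}(G*\rho)\big(id\sqrt{|\lambda_j|}\big)\phi_j(x)^2 .
\]
Since $|(G*\rho)(i\tau)|\les\|G\|_\infty e^\tau$, the first bound in \eqref{eq:neg} controls the last sum. So
\begin{equation}\label{eq:taub}
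 \Big|\int G*\rho\,d(m-m_0)\Big|\les\|G\|_\infty .
\end{equation}
The choice $G=\one_{\{n\le|s|\le n+1\}}$ gives $m([n,n+1])\les(1+n)^{N-1}$ for $n\geq0$.

Now take $G(s)=f(s^2/k^2)$, defined by continuity at $s=0$. It vanishes for $|s|>k$, and
\[
 |G^{(i)}(s)|\les k^{-\gamma}(k-|s|)^{\gamma-i}\qquad(|s|<k,\ i=0,1,2).
\]
As $\rho$ is even,
\[
 (G*\rho-G)(s)=\frac12\int\big(G(s+t)+G(s-t)-2G(s)\big)\rho(t)\,dt .
\]
Use Taylor's formula for $|t|<|k-s|/2$ and the decay of $\rho$ for the other $t$. This gives
\[
 |G*\rho-G|(s)\les\begin{cases}k^{-\gamma}(1+k-s)^{\gamma-2},&0\le s\le k,\\ k^{-\gamma}(1+s-k)^{-N-1},&s>k.\end{cases}
\]
Summing over unit intervals and using $\gamma<1$, we get $\int|G*\rho-G|\,d(m+m_0)\les k^{N-1-\gamma}$. Together with \eqref{eq:taub},
\[
 k^N|\cE_h(x)|=\Big|\int G\,d(m-m_0)\Big|\les k^{N-1-\gamma}+1\les k^{N-1-\gamma}.\qedhere
\]
\end{proof}

\subsection{The estimate in the boundary layer}

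Assumption~\ref{B} is an estimate at scale one. We show that it implies the corresponding estimate at every smaller scale.

\begin{lem}\label{lem:scale}
Let $v\in H$ satisfy $-\diver(\sigma\nabla v)=g+\diver G$ with $g\in L^2(\Omega)$ and $G\in L^2(\Omega)^N$. Then, uniformly for $0<h\le1$,
\[
 \|\nabla v\|\les h\|g\|+\|G\|+h^{-1}\|v\| .
\]
\end{lem}

\begin{proof}
As $A$ is Fredholm and $\iota$ is injective,
\[
 \|\nabla v\|\les\sup\{|\langle Av,w\rangle|:\ w\in H,\ \|\nabla w\|=1\}+\|v\| .
\]
Fix such a $w$ and extend it by zero. Let $\theta$ be a cut-off function with $|\nabla\theta|\les h^{-1}$ that vanishes within distance $2h$ of $\partial\Omega$ and equals $1$ beyond distance $4h$. Let $w_h\in C_c^\infty(\Omega)$ be the mollification of $\theta w$ at scale $h$. Hardy's inequality gives $\|(1-\theta)w\|\les h$ and $\|\nabla(\theta w)\|\les1$. Hence
\[
 \|w-w_h\|\les h,\qquad \|\nabla w_h\|\les1,\qquad \|\nabla^2w_h\|\les h^{-1}.
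\]
In particular $|\langle Av,w-w_h\rangle|\les h\|g\|+\|G\|$.

Let $0<\eps<1$. We have $|\nabla w_h(x)|^2\les h^{-N}\int_{B(x,h)}|\nabla(\theta w)|^2$, so \eqref{eq:mink} gives
\[
 \int_{\{d<\eps h\}}|\nabla w_h|^2\les\eps .
\]
Choose a cut-off function $\chi$ that equals $0$ for $d<\eps h/2$ and $1$ for $d>\eps h$, with $|\nabla\chi|\les(\eps h)^{-1}$. Then $\sigma\chi$ is Lipschitz, and an integration by parts yields
\[
 |\langle Av,w_h\rangle|\les\|v\|\,\|\diver(\sigma\chi\nabla w_h)\|+\sqrt\eps\,\|\nabla v\|\les(\eps h)^{-1}\|v\|+\sqrt\eps\,\|\nabla v\| .
\]
For a small fixed $\eps$ the last term can be absorbed.
\end{proof}

\begin{lem}\label{lem:layer}
We have $\int_{\Omega\cap\{d<h\}}|\cE_h|^{1+2/N}\les h$.
\end{lem}

\begin{proof}
Let $\varrho=h^N\sum\phi_j^2$, where in this proof all sums run over $0<\lambda_j\le h^{-2}$. Then $|\cE_h|\les1+\varrho$. Lemma~\ref{lem:int} with $f=f_0$ shows that $\varrho\les1$ on $\{d\ge h\}$.

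Let $\eta$ be smooth with $0\le\eta\le1$, equal to $1$ on $\{d\le h\}$ and to $0$ on $\{d\ge3h\}$, with $|\nabla^i\eta|\les h^{-i}$ for $i=1,2$. Since $\sigma$ is locally constant near $\supp\nabla\eta$,
\[
 -\diver(\sigma\nabla(\eta\phi_j))=(\lambda_jc\eta+\sigma\Delta\eta)\phi_j-2\diver(\sigma\phi_j\nabla\eta).
\]
Lemma~\ref{lem:scale} gives $\|\nabla(\eta\phi_j)\|^2\les h^{-2}\int_{\{d<3h\}}\phi_j^2$.

We use the Lieb--Thirring inequality \cite{LT,FLW} in the following form. If finitely many $u_j\in H^1(\R^N)$ satisfy $\|\sum a_ju_j\|^2\le M\sum|a_j|^2$ for all scalars $a_j$, then
\[
 \int\Big(\sum|u_j|^2\Big)^{1+2/N}\le C_NM^{2/N}\sum\|\nabla u_j\|^2 .
\]
For $u_j=\eta\phi_j$, extended by zero, it yields
\[
 \int_{\{d<h\}}\varrho^{1+2/N}\les\int_{\{d<3h\}}\varrho\les\int_{\{d<h\}}\varrho+h .
\]
The left side is finite. Young's inequality and \eqref{eq:mink} now show that it is $O(h)$.
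\end{proof}

For $f=f_0$, the two bounds on $\cE_h$ and \eqref{eq:mink} give
\[
 \int_\Omega|\cE_h|\les h+\int_{\Omega\cap\{d\geq h\}}\frac hd\les h\log\frac2h .
\]
By \eqref{eq:trace}, this is the assertion on $\cN_+$. From now on $0<\gamma<1$.

\subsection{The surface term}\hfill

\medskip
\noindent\textbf{Step 1: Blow-up at a boundary point.}
Let $y\in\partial\Omega_+\cup\partial\Omega_-$ be a point at which each of the boundaries $\partial\Omega,\partial\Omega_\pm$ through $y$ has a tangent plane. Almost every boundary point has this property. Rescale by $x=y+hX$. This turns $h^2\cL$ into a self-adjoint operator $\cL_h$ on $(\Omega-y)/h$.

If $y\in\Gamma$, the rescaled sets $\Omega_\pm$ converge to complementary half-spaces $\{\pm t>0\}$. Let $\cL^0$ be the operator $-c^{-1}\diver(\sigma\nabla\,\cdot\,)$ for this flat interface, with its maximal domain in $H^1(\R^N)$.

If $y\in\partial\Omega_\pm\cap\partial\Omega$, the rescaled sets $\Omega_\pm$ and $\Omega$ converge to half-spaces, which coincide because one contains the other. Let $\cL^0$ then be the Dirichlet realization in this half-space of $-\Delta$ for the sign $+$, and of $\nu^{-1}\Delta$ for the sign $-$.

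Let $z\notin\R$ and $w\in L^2(\R^N)$. The functions $u_h=(\cL_h-z)^{-1}w$, extended by zero, are bounded in $L^2$ by self-adjointness. By Lemma~\ref{lem:scale} they are bounded in $H^1(\R^N)$. The coefficients converge almost everywhere, so every weak limit point $u$ solves $(\cL^0-z)u=w$. In the Dirichlet case, $u$ vanishes outside the half-space.

The operator $\cL^0$ is symmetric. Hence this solution is unique, and its existence shows that $\cL^0$ is self-adjoint. We conclude that $(u_h,w)_c\to((\cL^0-z)^{-1}w,w)_c$. So the spectral measures of $\cL_h$ at $w$ converge vaguely to that of $\cL^0$.

The limit measure has no atom at $0$. This is clear in the Dirichlet case. For the flat interface, an element of the kernel has tangential Fourier transform $\alpha(\xi)e^{-|\xi||t|}$ with $(1-\mu)|\xi|\alpha(\xi)=0$, and $\mu\neq1$.

Fix $X$ in one of the limiting open half-spaces. Let $w\ge0$ be a smooth bump function that is radial about $X$. Put $\vartheta(z)=\hat w(\sqrt z)$ if $X$ lies on the side of $\Omega_+$, and $\vartheta(z)=\hat w(\sqrt{-\nu z})$ otherwise. We take the support of $w$ so small that it lies in the open half-space and that the entire function $\vartheta$ has no zeros in $\{|z|\le2\}$. With $g=f/(c(X)\vartheta^2)$, formula \eqref{eq:mv} gives, for small $h$,
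\begin{equation}\label{eq:ptlim}
 e_h(y+hX)=(g(\cL_h)w,w)_c\longrightarrow(g(\cL^0)w,w)_c .
\end{equation}
The convergence holds because $g$ is bounded, compactly supported and continuous except at $0$.

Therefore $\cE_h(y+hX)$ has a limit that depends only on the type of $y$ and on the normal coordinate $t$ of $X$. We denote it by $\cE^\Gamma(t)$, $t\ne0$, for $y\in\Gamma$, and by $\cE^\pm(t)$, $t>0$, for $y\in\partial\Omega_\pm\cap\partial\Omega$.

\medskip
\noindent\textbf{Step 2: Integration over the layer.}
We claim that
\begin{equation}\label{eq:B}
 \frac1h\int_\Omega\cE_h\longrightarrow J(f):=|\Gamma|\int_\R\cE^\Gamma dt+\sum_\pm|\partial\Omega_\pm\cap\partial\Omega|\int_0^\infty\cE^\pm dt .
\end{equation}
We treat $\Omega_+$ and $\Omega_-$ separately, with a partition of unity. By Lemma~\ref{lem:int}, a piece with compact support in $\Omega_\pm$ contributes $O(h^\gamma)$.

Any other piece $\psi$ is supported in a chart where $\Omega_\pm=\{x_N>\varphi(x')\}$ with $\varphi$ Lipschitz, and where $d(x)$ is comparable to $x_N-\varphi(x')$. It contributes
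\[
 \int\!\!\int_0^\infty(\psi\cE_h)(x',\varphi(x')+hs)\,ds\,dx' .
\]
By Step~1 the integrand converges almost everywhere. For large $s$ it is $O(s^{-1-\gamma})$, uniformly in $h$, by Lemma~\ref{lem:int}. On bounded sets it is bounded in $L^{1+2/N}$, by Lemmas~\ref{lem:int} and~\ref{lem:layer}. So Vitali's theorem applies. The point $X=se_N$ has distance $s(1+|\nabla\varphi(x')|^2)^{-1/2}$ from the tangent plane. Changing variables to this distance produces the surface measure and proves \eqref{eq:B}.

\medskip
\noindent\textbf{Step 3: The value of $J(f)$ for $f\in C_c^\infty((0,1))$.}
For $z\notin\R$ and $\xi\in\R^{N-1}$, let
\[
 p=\sqrt{|\xi|^2-z},\qquad q=\sqrt{|\xi|^2+\nu z},\qquad r=\frac{p+\mu q}{p-\mu q},
\]
with $\re p,\re q>0$. For the flat interface, the transmission condition is $\partial_tu(0+)=-\mu\,\partial_tu(0-)$. After a tangential Fourier transform, the kernel of $(\cL^0-z)^{-1}$ is therefore
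\[
 \frac{e^{-p|t-t'|}+re^{-p(t+t')}}{2p}\quad(t,t'>0),\qquad
 -\nu\,\frac{e^{-q|t-t'|}-re^{q(t+t')}}{2q}\quad(t,t'<0).
\]
The first summands are the resolvents of $-\Delta$ and $\nu^{-1}\Delta$ in $\R^N$. They contribute $I_N(f)$ and $0$ to the limit in \eqref{eq:ptlim}. By \eqref{eq:mv}, the second summands contribute
\[
 c(X)\vartheta(z)^2(2\pi)^{1-N}\int R_\xi(z,t)\,d\xi,\qquad
 R_\xi(z,t)=\begin{cases}re^{-2pt}/(2p),&t>0,\\ \nu re^{2qt}/(2q),&t<0,\end{cases}
\]
to $((\cL^0-z)^{-1}w,w)_c$.

Let $\tilde f$ be an almost analytic extension of $f$ with compact support in $\{|z|<2\}$. The Helffer--Sj\"ostrand formula \cite[Chapter~8]{DS}, applied with the extension $\tilde f/(c(X)\vartheta^2)$ of $g$, gives
\[
 \cE^\Gamma(t)=(2\pi)^{1-N}\int_{|\xi|\le R_0}\frac1\pi\int_\C\bar\partial\tilde f(z)\,R_\xi(z,t)\,d^2z\,d\xi .
\]
Here $R_0$ is large and independent of $t$. The range $|\xi|>R_0$ drops out because, as $\mu\ne1$, the function $R_\xi(\cdot,t)$ is then holomorphic in $\{|z|<2\}$.

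For $|\xi|\le R_0$ and $|z|<2$, the real and imaginary parts of $p$ and $q$ have modulus $\gtrsim|\im z|$. Moreover $\im p$ and $\im q$ have opposite signs, so $|p-\mu q|\gtrsim|\im z|$. Since $\bar\partial\tilde f$ vanishes to infinite order on $\R$, we may integrate in $t$ first. A direct computation gives
\[
 \int_\R R_\xi(z,t)\,dt=\frac r4\Big(\frac1{p^2}+\frac\nu{q^2}\Big)=-\partial_z\log D_\xi(z),\qquad D_\xi=\frac{p-\mu q}{\sqrt{pq}} .
\]
In the upper half-plane we take $\arg(p-\mu q)\in(-\pi,0)$, so that $\arg D_\xi$ is bounded. Stokes' formula and an integration by parts yield
\[
 -\frac1\pi\int_\C\bar\partial\tilde f\;\partial_z\log D_\xi\,d^2z=-\int_0^\infty f'(\lambda)\,n_\xi(\lambda)\,d\lambda,
\]
where $n_\xi(\lambda)=-\frac1\pi\arg D_\xi(\lambda+i0)-\one_{\{\mu>1\}}$. The constant may be subtracted because $\int f'=0$.

For $0<\lambda<|\xi|^2$, the number $p-\mu q$ is real. It is negative exactly when $(1-\mu^2)|\xi|^2<(1+\mu^2\nu)\lambda$. For $\lambda>|\xi|^2$ we have $p=-i\sqrt{\lambda-|\xi|^2}$. Hence, for almost every $\lambda>0$,
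\[
 n_\xi(\lambda)=\one_{\{\mu<1\}}\one_{\left\{|\xi|^2<\frac{1+\mu^2\nu}{1-\mu^2}\lambda\right\}}
 -\one_{\{|\xi|^2<\lambda\}}\Big(\frac14+\frac1\pi\arctan\frac{\sqrt{\lambda-|\xi|^2}}{\mu\sqrt{|\xi|^2+\nu\lambda}}\Big).
\]
The first term is the surface plasmon. Integration in $\xi$ gives
\[
 (2\pi)^{1-N}\int n_\xi(\lambda)\,d\xi=\Big(P-\frac14-\Theta\Big)L_{0,N-1}\lambda^{\frac{N-1}2},
\]
and so $\int_\R\cE^\Gamma dt=(P-\frac14-\Theta)I_{N-1}(f)$.

For the Dirichlet problem on the side of $\Omega_+$, the same computation applies with $r=-1$ and $t>0$. It gives $\int_0^\infty R_\xi\,dt=-\frac14(|\xi|^2-z)^{-1}$, hence $\int_0^\infty\cE^+dt=-\frac14I_{N-1}(f)$. On the side of $\Omega_-$ the Dirichlet operator is non-positive, so $\cE^-=0$. Altogether,
\begin{equation}\label{eq:Bsmooth}
 J(f)=\beta\,I_{N-1}(f),\qquad \beta=(P-\Theta)|\Gamma|-\tfrac14|\partial\Omega_+| .
\end{equation}

\medskip
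\noindent\textbf{Step 4: Riesz means.}
Put $a=\gamma+\frac{N-1}2$ and
\[
 \mathcal R(\Lambda)=\sum_{\lambda_j>0}(\Lambda-\lambda_j)_+^\gamma-L_{\gamma,N}|\Omega_+|\Lambda^{\gamma+N/2}.
\]
By \eqref{eq:trace} and \eqref{eq:B}, $\Lambda^{-a}\mathcal R(\Lambda)\to J(f_\gamma)$ as $\Lambda\to\infty$. This quotient is also bounded on $(0,\infty)$. It remains to identify $J(f_\gamma)$.

Take $0\le f\in C_c^\infty((0,1))$ with $f\ne0$. For $\lambda>0$ we can write
\[
 f(\lambda)=\int_0^1(s-\lambda)_+^\gamma\,\alpha(s)\,ds,
\]
where the bounded function $\alpha$ is a constant multiple of $\int_s^1(t-s)^{-\gamma}f''(t)\,dt$. By \eqref{eq:trace} and dominated convergence,
\[
 J(f)=\lim_{\Lambda\to\infty}\Lambda^{-a}\int_0^1\mathcal R(s\Lambda)\alpha(s)\,ds=J(f_\gamma)\int_0^1s^a\alpha(s)\,ds .
\]
By Fubini's theorem, $0<I_{N-1}(f)=L_{\gamma,N-1}\int_0^1s^a\alpha(s)\,ds$. So \eqref{eq:Bsmooth} gives $J(f_\gamma)=\beta L_{\gamma,N-1}$, which proves the theorem for $0<\gamma<1$.

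For $\gamma\ge1$, the function $(\Lambda-\lambda)_+^\gamma$ is a constant multiple of $\int_0^\Lambda(s-\lambda)_+^{1/2}(\Lambda-s)^{\gamma-3/2}ds$. The result follows by integrating the formula of order $\frac12$. \qed

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

Define $\cL$ as in Section~\ref{sec:two}. For $\varphi\in H^{1/2}(\Gamma)$, let $E\varphi\in H$ be the extension that is harmonic in $\Omega_\pm$. Let $\mathcal D_\pm$ be the Dirichlet-to-Neumann maps, with quadratic forms $\int_{\Omega_\pm}|\nabla E\varphi|^2$.

By \cite[Chapter~12, Appendix~C]{Tay}, $\mathcal D_\pm-\sqrt{-\Delta_\Gamma}$ is a classical pseudodifferential operator of order $0$ with principal symbol $\pm\frac12m$, where
\[
 m(x,\xi)=\tr\II_x-\II_x(\xi,\xi)/|\xi|^2 .
\]
Since $N\ge3$ and $\II>0$, we have $m>0$. So $M=\mathcal D_+-\mathcal D_-$ is self-adjoint and elliptic of order $0$, with principal symbol $m$.

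The adjoint $E^*$ with respect to $(\cdot,\cdot)_c$ maps $L^2(\Omega)$ to $H^{1/2}(\Gamma)$. The operator $Q=E^*E$ is positive, injective and pseudodifferential of order $-1$. Its principal symbol is
\[
 (c_++c_-)\int_0^\infty e^{-2|\xi|t}dt=\frac{c_++c_-}{2|\xi|}.
\]

Every $u\in H$ splits as $u=u_0+E\varphi$ with $u_0\in H_0^1(\Omega_+)\oplus H_0^1(\Omega_-)$, and the form of $A$ is diagonal in this splitting. So $\cL u=g$ is equivalent to
\[
 u_0=R_Dg,\qquad M\varphi=E^*g,
\]
where $R_D\in\Sigma_{N/2}$ solves the Dirichlet problems in $\Omega_+$ and $\Omega_-$. As $M$ is Fredholm on $H^{1/2}(\Gamma)$, the kernel of $\cL$ is the finite-dimensional space $E(\ker M)$, and the range of $\cL$ is its orthogonal complement. Thus the symmetric operator $\cL$ is self-adjoint.

Let $M_1$ be the sum of $M$ and the orthogonal projection onto $\ker M$. Up to an operator of finite rank, the inverse of $\cL$ on its range is
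\[
 R_D+EM_1^{-1}E^* .
\]
In particular it is compact. The non-zero eigenvalues of the second summand are the reciprocals of the eigenvalues of $Q^{-1/2}M_1Q^{-1/2}$. This operator is self-adjoint and elliptic of order $1$ on $\Gamma$, with positive principal symbol $2|\xi|m/(c_++c_-)$. It has finitely many negative eigenvalues, which gives $\cN_-(\Lambda)=O(\Lambda^{N/2})$.

By the classical Weyl law \cite{Hor}, its counting function is asymptotic to
\[
 (2\pi)^{1-N}\,\big|\{(x,\xi)\in T^*\Gamma:\ 2|\xi|m(x,\xi)<(c_++c_-)\Lambda\}\big| .
\]
In polar coordinates this is $\Lambda^{N-1}$ times the constant in the theorem. Finally, $N/2<N-1$ implies $R_D\in\Sigma_{N-1}^0$, and (K2) completes the proof. \qed

\section{Open problems}\label{sec:open}

\begin{enumerate}[(1)]
\item Theorem~\ref{thm:lead} does not cover $N=2$ when $\sigma$, $c$ and $c\sigma$ all change sign. Proposition~\ref{prop:pert} is false for $p=1$, as the Volterra integration operator shows, and we do not know whether Weyl's law can fail in this case.
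\item For sign-changing $c$, Theorem~\ref{thm:lead} says nothing about completeness of the generalized eigenfunctions. For which $c$ does it hold?
\item We have proved the two-term formula only for $\gamma>0$. For smooth interfaces, does it hold for $\cN_\pm$ itself under a non-periodicity condition on the billiard flow, as in Ivrii's theorem \cite{Ivrii}?
\item For polyhedral interfaces, Assumption~\ref{B} fails on a whole interval of contrasts. What is the second term for the self-adjoint realizations in that range?
\end{enumerate}

\end{document}
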